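\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[bookmarksnumbered]{hyperref}

\title{An elementary proof that primitive matrix Gibbs states are weak Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Piraino's theorem that the Gibbs state of a primitive collection of matrices is weak Bernoulli for every exponent $t>0$. The original proof rests on mixing theorems of Ornstein and Bradley. We replace both by an extremal argument, which uses only finite additivity and a single lower bound for the measures of cylinder sets.
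\end{abstract}

\section{Introduction}

We begin with the measures to be studied. Let $\Sigma=\{0,\ldots,M-1\}$, let $\sigma$ be the left shift on $\Sigma^{\Z}$, and let $\A=(A_{0},\ldots,A_{M-1})\in M_{d}(\R)^{M}$. A word $I=i_{0}\cdots i_{n-1}$ has length $\abs{I}=n$, and it determines the product $A_{I}=A_{i_{0}}\cdots A_{i_{n-1}}$ and the cylinder $[I]=\{x:x_{0}\cdots x_{n-1}=I\}$. Given $t>0$, a shift invariant probability measure $\mu$ on $\Sigma^{\Z}$ is a \emph{Gibbs state} for $(\A,t)$ if there are constants $C>0$ and $P\in\R$ with
\begin{equation}\label{eq:gibbs}
C^{-1}\mu([I])\leq e^{-\abs{I}P}\norm{A_{I}}^{t}\leq C\mu([I])
\end{equation}
for every non-empty word $I$.

It is natural to ask when such a measure is isomorphic to a Bernoulli shift. By a theorem of Friedman and Ornstein \cite{FO} the following property is sufficient.

\begin{definition}
A shift invariant probability measure $\mu$ on $\Sigma^{\Z}$ is \emph{weak Bernoulli} if for every $\e>0$ there is a $g_{0}$ such that
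\begin{equation}\label{eq:wb}
\sum_{\abs{I}=s,\ \abs{J}=r}\abs{\mu([I]\cap\sigma^{-s-g}[J])-\mu([I])\mu([J])}<\e
\end{equation}
for all $r,s\geq1$ and all $g\geq g_{0}$.
\end{definition}

Piraino \cite{Piraino} established this property under the following hypothesis on the matrices.

\begin{definition}
The collection $\A$ is \emph{primitive} if there are an integer $N$ and a $\delta>0$ such that for all words $I,J$
\begin{equation}\label{eq:primitive}
\sum_{\abs{K}=N}\norm{A_{I}A_{K}A_{J}}\geq\delta\norm{A_{I}}\norm{A_{J}}.
\end{equation}
\end{definition}

If $\A$ is primitive and its matrices are not all zero, then for each $t>0$ there is exactly one Gibbs state for $(\A,t)$ \cite[theorem 5.5]{Feng}. As in \cite{Piraino}, this is what allows us to speak of \emph{the} Gibbs state. It is not used in our argument, which applies to any measure satisfying \eqref{eq:gibbs}. We give a new proof of the main theorem of \cite{Piraino}.

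\begin{theorem}[Piraino]\label{MainThm}
Let $\A$ be primitive and let $t>0$. Then the Gibbs state for $(\A,t)$ is weak Bernoulli.
\end{theorem}

The proof in \cite{Piraino}, which is modelled on work of Walters \cite{Walters}, bounds the correlations of cylinders from above and below and extends these bounds to Borel sets. It then deduces total ergodicity, obtains mixing from a theorem of Ornstein \cite{Ornstein}, and obtains $\psi$-mixing from a theorem of Bradley \cite{Bradley}. Later results for other classes of matrices and cocycles also pass through $\psi$-mixing \cite{Morris,MP,MV}, while Call and Park \cite{CP} reach the Bernoulli property through the very weak Bernoulli condition.

Our proof goes directly from the lower bound to \eqref{eq:wb} and quotes no result from ergodic theory or probability. We compare $\mu$ with the measure $\nu$ under which the past and the future are independent, and we consider the events far from the origin on which $\mu-\nu$ is nearly as large as possible. The intersection of two such events is again nearly optimal. But if they sit at very different distances from the origin, and $\mu$ is not weak Bernoulli, then intersecting them removes a definite amount of mass. This cannot be repeated indefinitely.

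The comparison with $\nu$ is classical. Ledrappier \cite{Ledrappier} showed that $\mu$ is weak Bernoulli exactly when $\mu$ and $\nu$ agree on the two-sided tail $\sigma$-algebra, and Berbee \cite{Berbee} determined the possible limits of the weak Bernoulli coefficients of an ergodic process. The fact that near maximizers of a signed measure can be intersected is borrowed from a standard proof of the Hahn decomposition theorem. What we contribute is the way these ideas are combined, which needs no tail $\sigma$-algebras, densities, martingales or ergodic theorems. We do not recover the $\psi$-mixing that Bradley's theorem provides, which is not part of theorem \ref{MainThm}.

In section \ref{sec:lower} we carry out the extremal argument for a general shift invariant measure. In section \ref{sec:wb} we check its hypothesis for matrix Gibbs states.

\section{Measures which satisfy a lower product bound}\label{sec:lower}

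This section is devoted to the following theorem. The statement can also be deduced from \cite{Bradley} together with the facts collected in \cite[sections 1.1 and 2.5]{BradleySurvey}, so its interest lies in the proof.

\begin{theorem}\label{LowerThm}
Let $\mu$ be a shift invariant probability measure on $\Sigma^{\Z}$. Suppose that there are an integer $N\geq0$ and a $c>0$ such that
\begin{equation}\label{eq:lower}
\sum_{\abs{K}=N}\mu([IKJ])\geq c\,\mu([I])\mu([J])
\end{equation}
for all non-empty words $I,J$. Then $\mu$ is weak Bernoulli.
\end{theorem}

Let $\nu$ be the product of the marginals of $\mu$ on the coordinates $i<0$ and on the coordinates $i\geq0$. Thus a set which prescribes a word $I$ on an interval of negative coordinates, and a word $J$ on an interval of non-negative coordinates, has $\nu$-measure $\mu([I])\mu([J])$. For $n\geq0$ let $\G_{n}$ be the algebra of sets which depend on only finitely many coordinates, all of them outside $[-n,n)$. These algebras decrease with $n$. The hypothesis \eqref{eq:lower} enters only through the next lemma.

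\begin{lemma}\label{SeparationLemma}
Let $E\in\G_{0}$. If $k$ is large enough then
\[ \mu(E\cap F)\geq c^{2}\mu(E)\nu(F)\quad\text{for all }F\in\G_{k}. \]
\end{lemma}

\begin{proof}
Choose $m\geq1$ so that $E$ depends only on the coordinates in $[-m,m)$, and let $F\in\G_{k}$ with $k\geq m+N$. For some $\ell\geq1$ the set $F$ depends only on the coordinates in the two intervals
\[ [-m-N-\ell,\,-m-N)\quad\text{and}\quad[m+N,\,m+N+\ell). \]
Both sides of the desired inequality are additive in $E$ and in $F$. We may therefore assume that $E$ prescribes a single word $W$ on $[-m,m)$, and that $F$ prescribes single words $I$ and $J$ on these two intervals. Summing over the two gaps and applying \eqref{eq:lower} twice gives
\begin{align*}
\mu(E\cap F)=\sum_{\abs{K}=\abs{K'}=N}\mu([IKWK'J])
&\geq c\sum_{\abs{K}=N}\mu([IKW])\mu([J])\\
&\geq c^{2}\mu([I])\mu([W])\mu([J])=c^{2}\mu(E)\nu(F).\qedhere
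\end{align*}
\end{proof}

\begin{proof}[Proof of theorem \ref{LowerThm}]
Put $\Delta=\mu-\nu$ and $\beta_{n}=\sup\{\Delta(E):E\in\G_{n}\}$. The numbers $\beta_{n}$ decrease to a limit $\beta\geq0$.

It is enough to show that $\beta=0$. Indeed, fix $r,s\geq1$ and $g\geq2n$. Let $F_{I,J}\in\G_{n}$ be the set which prescribes $I$ on $[-n-s,-n)$ and $J$ on $[g-n,g-n+r)$. By shift invariance the sum in \eqref{eq:wb} equals $\sum_{I,J}\abs{\Delta(F_{I,J})}$. The sets $F_{I,J}$ partition $\Sigma^{\Z}$ and $\Delta(\Sigma^{\Z})=0$, so this sum is $2\Delta(U)$, where $U$ is the union of those $F_{I,J}$ with $\Delta(F_{I,J})>0$. Hence it is at most $2\beta_{n}$.

Call a sequence $(E_{n})$ \emph{extremal} if $E_{n}\in\G_{n}$ for every $n$ and $\Delta(E_{n})\to\beta$. Such sequences exist by the definition of $\beta$, so we may set
\[ a=\inf\Big\{\limsup_{n\to\infty}\mu(E_{n}):(E_{n})\text{ is extremal}\Big\}\in[0,1]. \]
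Let $(E_{n})$ be any extremal sequence. For each $n$ choose $k(n)\geq n$ large enough for lemma \ref{SeparationLemma} to apply to $E_{n}$, and put $F_{n}=E_{k(n)}$. Then $F_{n}\in\G_{k(n)}\subseteq\G_{n}$ and $\Delta(F_{n})\to\beta$. Since $E_{n}\cap F_{n}$ and $E_{n}\cup F_{n}$ both belong to $\G_{n}$,
\[ \beta_{n}\geq\Delta(E_{n}\cap F_{n})=\Delta(E_{n})+\Delta(F_{n})-\Delta(E_{n}\cup F_{n})\geq\Delta(E_{n})+\Delta(F_{n})-\beta_{n}. \]
Both ends tend to $\beta$, so the sequence $(E_{n}\cap F_{n})$ is also extremal.

On the other hand $\mu(E_{n})\geq\Delta(E_{n})$ and $\nu(F_{n}^{c})=1-\nu(F_{n})\geq\Delta(F_{n})$. Applying lemma \ref{SeparationLemma} to $E_{n}$ and $F_{n}^{c}\in\G_{k(n)}$, we find that
\[ \mu(E_{n})-\mu(E_{n}\cap F_{n})=\mu(E_{n}\cap F_{n}^{c})\geq c^{2}\mu(E_{n})\nu(F_{n}^{c})\geq c^{2}\beta^{2}-o(1). \]
Therefore
\[ a\leq\limsup_{n\to\infty}\mu(E_{n}\cap F_{n})\leq\limsup_{n\to\infty}\mu(E_{n})-c^{2}\beta^{2}. \]
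Taking the infimum over all extremal sequences $(E_{n})$ gives $a\leq a-c^{2}\beta^{2}$. Hence $\beta=0$.
\end{proof}

\section{The weak Bernoulli property}\label{sec:wb}

It remains to verify \eqref{eq:lower} for a Gibbs state. This step is the lower estimate from \cite{Piraino}. As in \cite{MP} we keep just one connecting word, which treats all $t>0$ at once.

\begin{proof}[Proof of theorem \ref{MainThm}]
Let $\mu$ satisfy \eqref{eq:gibbs} and let $I,J$ be non-empty words. The sum in \eqref{eq:primitive} has $M^{N}$ terms, so some word $K$ of length $N$ satisfies
\[ \norm{A_{I}A_{K}A_{J}}\geq\delta M^{-N}\norm{A_{I}}\norm{A_{J}}. \]
Applying \eqref{eq:gibbs} to $IKJ$, and then to $I$ and to $J$, we obtain
\begin{align*}
\mu([IKJ])&\geq C^{-1}e^{-(\abs{I}+N+\abs{J})P}(\delta M^{-N})^{t}\norm{A_{I}}^{t}\norm{A_{J}}^{t}\\
&\geq C^{-3}e^{-NP}(\delta M^{-N})^{t}\mu([I])\mu([J]).
\end{align*}
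So \eqref{eq:lower} holds with $c=C^{-3}e^{-NP}(\delta M^{-N})^{t}$, and $\mu$ is weak Bernoulli by theorem \ref{LowerThm}.
\end{proof}

\end{document}
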